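# Computation of the Kolmogorov-Sinai entropy at optimal cost: Application of an extrapolation in temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of computing the Kolmogorov-Sinai (KS) entropy of a hyperbolic repeller to accuracy $\epsilon$. For a $C^r$ map whose repeller has box dimension at most $D$, we give a Monte Carlo method of cost $\epsilon^{-D/(r-1+D/2)}$ and a deterministic method of cost $\epsilon^{-D/(r-1)}$, up to an arbitrarily small loss in the exponents. Both use the Hamiltonian of Sasa and Hayashi, with its zero-temperature limit replaced by a combination of finitely many temperatures. As an example, we construct repellers for which no algorithm can improve either exponent.

---

The Kolmogorov-Sinai (KS) entropy $h_{\rm ks}$ is the rate at which a chaotic system produces information. On a repeller it differs from the sum of the positive Lyapunov exponents by the escape rate [1,2]. Periodic orbits determine both quantities, but there are exponentially many of them.

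Sasa and Hayashi [3] regarded the orbits of period $N$ of a map $F$ as the ground states of $\sum_n|\Gamma_n-F(\Gamma_{n-1})|^2$. They expressed $h_{\rm ks}$ through the canonical ensemble of this Hamiltonian in the limits $\beta\to\infty$ and $N\to\infty$, and evaluated the result by exchange Monte Carlo. They gave no bound on the error or on the equilibration time. Even with perfect sampling, a direct average needs of order $\epsilon^{-2}$ samples to reach accuracy $\epsilon$.

Let us recall what is known for other methods. Ulam's method gives rigorous approximations of the entropy [4,5], but does not profit from high smoothness. Periodic orbit expansions converge rapidly for analytic maps [6]. For one-dimensional expanding $C^r$ maps, a spectral method gives the invariant density with error $O(n^{2.5-r})$ at cost $O(n^3)$ [7]. Fourier schemes converge for Anosov maps of tori [8]. To our knowledge, the optimal cost for a repeller has not been determined. We determine it here by combining the weak-noise expansion [9] with Bakhvalov's idea of computing a main part deterministically and sampling only the remainder [10]. That idea also gives optimal rates for integral equations [11] and for quadrature against a known self-affine measure [12]. In our problem the measure and its support are themselves unknown.

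Specifically, let $\Omega\subset\mathbf R^d$ be compact, and consider maps defined on a fixed neighbourhood of $\Omega$. The repeller $\Lambda(F)$ consists of the points on two-sided orbits contained in $\Omega$. Fix an integer $r\ge2$ and put $s=r-1$. Fix a $C^r$ map $F_0$ such that $\Lambda(F_0)$ is a topologically mixing hyperbolic set in the interior of $\Omega$. The map $F_0$ is either a diffeomorphism onto its image or expanding on $\Lambda(F_0)$. Given $B,D>0$, the class $\mathcal F$ consists of the maps with

$$\|F-F_0\|_{C^1}\le\eta,\qquad \|F\|_{C^r}\le B, \tag{1}$$

for which $\Lambda(F)$ can be covered by $B\ell^{-D}$ balls of radius $\ell$ for every $\ell\le1$. Here $\eta$ is sufficiently small, depending on $F_0$ and $\Omega$. Every such repeller of upper box dimension less than $D$ belongs to a class of this kind.

Let $u$ be the dimension of the unstable space $E^u$, and let $\lambda(\Gamma)=\log|\det F'(\Gamma)|_{E^u}|$. For real $t$, let $P=P(t)$ be the pressure of $-t\lambda$ and $\mu$ its equilibrium state. The entropy of $\mu$ is $h(t)=P+t\mu(\lambda)$. The KS entropy of the repeller is $h_{\rm ks}=h(1)$, and the escape rate is $-P(1)$.

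An algorithm may depend on the class, but not on the map. It learns about $F$ through *calls*, each of which returns the derivatives of orders $0,\dots,r-1$ at one point. Its cost is the worst-case number of calls and elementary operations on real numbers: arithmetic, comparison, integer part, $\exp$, $\log$, and drawing a uniform random number.

**Theorem.** *Let $\tau>0$.*

*(a) For every class $\mathcal F$ and every real $t$, there is a randomized algorithm that, for each $F\in\mathcal F$, computes $h(t)$ and $P(t)$ to accuracy $\epsilon$ with probability at least $3/4$, at cost*

$$O\big(\epsilon^{-D/(s+D/2)-\tau}\big).$$

*There is also a deterministic algorithm of cost $O(\epsilon^{-D/s-\tau})$.*

*(b) For all $r\ge2$, $1\le u\le d$ and $0<D<d$, there are a class $\mathcal F$ and $c>0$ such that, for small $\epsilon$, every such algorithm for $h_{\rm ks}$ needs at least $c\,\epsilon^{-D/(s+D/2)+\tau}$ calls if it is randomized, and at least $c\,\epsilon^{-D/s+\tau}$ calls if it is deterministic.*

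The ambient dimension does not enter the exponents, and the randomized exponent is always below $2$. For $r=2$ and $D=1$, for instance, the two exponents are $2/3$ and $1$.

Below, $C$, $c>0$ and $\theta<1$ denote constants that may change from line to line. They do not depend on $F$, $N$, $\epsilon$ or the orbit considered. We take $\epsilon$ small and write $L=\log(1/\epsilon)$.

## Basic formula:

We use three standard facts [13–16]. They hold uniformly for maps that are within $2\eta$ of $F_0$ in $C^1$ and bounded in $C^2$.

- **(H1)** A two-sided sequence in $\Omega$ with $|\Gamma_n-F(\Gamma_{n-1})|\le\delta$, for small $\delta$, lies within $C\delta$ of an orbit in $\Lambda$. Distinct orbits are at distance at least $c$ at some time.
- **(H2)** Along a periodic orbit, the operator $v_n\mapsto v_n-F'(\Gamma_{n-1})v_{n-1}$ has an inverse whose entries decay exponentially with the cyclic distance from the diagonal.
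- **(H3)** Markov partitions code all these maps by one mixing subshift of finite type. The coding and $\lambda$ obey uniform Hölder bounds, so the Ruelle-Perron-Frobenius theorem and the Gibbs property hold with uniform constants.

### A finite period suffices

Let $\ell$ be a mesh size with $\epsilon^2\le\ell\le\epsilon^c$, to be chosen later. Take a point $a$ within $C\ell$ of $\Lambda$, and put $b(\Gamma)=e^{-|\Gamma-a|^2/\ell^2}$. Let $[\Gamma^k]=(\Gamma_0^k,\dots,\Gamma_{N-1}^k)$ run over the $N$-periodic orbits in $\Lambda$, with cyclic shifts counted separately. Write $\lambda_k$ for the mean of $\lambda$ along the orbit, and set $m=\lfloor N/2\rfloor$. For $A=1$ and $A=\lambda$, define

$$I_N(A)=\sum_k b(\Gamma_0^k)A(\Gamma_m^k)\,e^{-tN\lambda_k}. \tag{2}$$

The factor $b$ pins one site, which will make the sum cheaper to evaluate. We have

$$I_N(A)=e^{NP}\big[\mu(b)\mu(A)+O(\theta^N/\ell)\big],\qquad \sum_ke^{-tN\lambda_k}\le Ce^{NP}. \tag{3}$$

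Estimates of this type are known (see, e.g., [17]), and the proof is short. On the subshift, $-t\lambda-P$ is cohomologous to a one-sided potential whose transfer operator $\mathcal L$ satisfies $\mathcal L1=1$. Let $v,v'$ be words of length $n\le N/4$, and let $x_v$ be a sequence beginning with $v$. The normalized weight of the periodic sequences that show $v$ at time $0$ and $v'$ at time $m$ equals, up to a factor $1+O(\theta^n)$,

$$\mathcal L^{N-m}(1_{v'}\mathcal L^m1_v)(x_v)=\mu(v)\mu(v')+O(C^n\theta^{N/2}).$$

The factor arises because each periodic sequence agrees with the corresponding preimage of $x_v$ in its first $N+n$ symbols. The right-hand side follows from the spectral gap.

On centred cylinders of length $n$, the functions $b$ and $A$ vary by $O(\theta^n/\ell)$. Summing over $v,v'$, with $n$ a small fixed fraction of $N$, gives (3) on the subshift. The coding miscounts only orbits on the boundary of the partition. Their codes omit a fixed word, so by the Gibbs property their total weight is $O(\theta^Ne^{NP})$. This proves (3).

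The ball of radius $C\ell$ about $a$ contains a cylinder of length $O(L)$. Hence $\mu(b)\ge\epsilon^{K-1}$ for some constant $K$. We fix $N=O(L)$ so large that $\theta^N/\ell\le\epsilon^K$. Then

$$P=\log\frac{I_{N+1}(1)}{I_N(1)}+O(\epsilon),\qquad h(t)=P+t\,\frac{I_N(\lambda)}{I_N(1)}+O(\epsilon). \tag{4}$$

### A smooth map with a local expansion rate

Let $G$ be obtained by gluing the Taylor polynomials of $F$ of degree $r-1$ at the points of $\ell\mathbf Z^d$, using a smooth partition of unity of scale $\ell$. Evaluating $G$ or $G'$ takes $O(1)$ calls. Near their centres, the $i$-th derivatives of neighbouring polynomials differ by $O(\ell^{r-i})$. Therefore

$$\|G-F\|_{C^i}\le C\ell^{r-i}\quad(i\le r),\qquad \|G^{(i)}\|_\infty\le C_i\ell^{r-i}\quad(i\ge r). \tag{5}$$

By (H1), the periodic orbits of $G$ correspond one-to-one to those of $F$. We mark quantities belonging to $G$ with a tilde.

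Next we include the unstable direction among the variables, a device also used in [18]. Let $X=(y,W)\in\mathbf R^{\bar d}$, where $y=\Gamma/\ell$ and $W$ is a symmetric matrix on $\wedge^u\mathbf R^d$. With $Q=\wedge^uG'(\ell y)$, define

$$T(X)=\left(\frac{G(\ell y)}{\ell},\ \frac{QWQ^{\sf T}}{{\rm tr}\,QWQ^{\sf T}}\right),\qquad \hat\lambda(X)=\tfrac12\log{\rm tr}\,QWQ^{\sf T}. \tag{6}$$

If the unit vector $w\in\wedge^u\mathbf R^d$ represents $E^u$, then $W=ww^{\sf T}$ is mapped to the corresponding matrix at the next point, and $\hat\lambda=\tilde\lambda$. Thus each periodic orbit of $G$ lifts to a periodic orbit $[X^k]$ of $T$.

The vector $w$ grows exponentially faster than its invariant complement in $\wedge^u\mathbf R^d$. The $n$-step map of $W$ therefore has derivative $O(\theta^n)$ at $ww^{\sf T}$, and contracts a neighbourhood of this matrix. For small $\eta$, one such neighbourhood serves the whole class. We take it in the form $|W-W_0(\Gamma)|\le\delta_0$, where $W_0$ is a fixed piecewise constant field that lies within $\delta_0/2$ of the matrices $ww^{\sf T}$. From now on $X$ is restricted to this neighbourhood and to $\ell y\in\Omega$.

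The contraction, (H1) and (5) give

$$|\Gamma_n^k-\tilde\Gamma_n^k|\le C\ell^r,\qquad |\lambda(\Gamma_n^k)-\tilde\lambda(\tilde\Gamma_n^k)|\le C\ell^s. \tag{7}$$

Moreover, (5) shows that *every derivative of $T$ and $\hat\lambda$ is bounded independently of $\ell$*. This is the reason for measuring position in units of $\ell$.

### The ensemble

For a cyclic array $[X]=(X_0,\dots,X_{N-1})$, put

$$\phi_n=X_n-T(X_{n-1}),\qquad H([X])=\sum_n|\phi_n|^2 .$$

This is the Hamiltonian of [3] for the map $T$. Let $\beta=\epsilon^{-\sigma}$, with $\sigma>0$ fixed and as small as we please, and let $\rho=L\beta^{-1/2}$. Take a smooth radial cutoff $0\le\chi\le1$ that equals $1$ on the ball of radius $1/2$ and vanishes outside the unit ball. To arrays with sites in the lattice $\beta^{-1}\mathbf Z^{\bar d}$ we assign the weights

$$w_j([X])=\Big(\frac{j}{\pi\beta}\Big)^{N\bar d/2}e^{-j\beta H([X])}\prod_n\chi(\phi_n/\rho)\,e^{(1-t)\hat\lambda(X_n)},\qquad j=1,\dots,q. \tag{8}$$

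Suppose that all $|\phi_n|\le\rho$. By (H1) and the contraction of $W$, the array lies within $C\rho$ of exactly one $[X^k]$ at every site. We call the set of such arrays the *valley* of $k$.

At $[X^k]$, the matrix $\partial\phi/\partial X$ is block triangular. Its $y$-block is the operator in (H2), and its $W$-block is inverted by a geometric series. Its inverse is thus bounded, uniformly in $N$, in both the maximum norm and the Euclidean norm. This has two consequences.

First, by the inverse function theorem, $[X]\mapsto[\phi]$ maps the valley diffeomorphically onto $\{\max_n|\phi_n|\le\rho\}$. All derivatives of the inverse are bounded in the maximum norm.

Second, throughout the valley,

$$H([X])\ge c\sum_n|X_n-X_n^k|^2 . \tag{9}$$

Only the expanding multipliers contribute appreciably to $J=\det\partial\phi/\partial X$, so

$$|J([X^k])|=e^{N\tilde\lambda_k}\,(1+O(\theta^N)). \tag{10}$$

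Let $A([X])=A_1(X_0)A_2(X_m)$, where $A_1,A_2$ and their derivatives are bounded. Denote by $\Sigma_j^k(A)$ the sum of $Aw_j$ over the lattice arrays in valley $k$, and put $\omega_k=e^{-tN\tilde\lambda_k}$. We claim that, for a sufficiently large constant $q$ and uniformly in $k$,

$$\sum_{j=1}^qc_j\,\Sigma_j^k(A)=\omega_k\big[A([X^k])+O(\epsilon^K)\big],\qquad \Sigma_j^k(1)=\omega_k(1+o(1)), \tag{11}$$

where

$$c_j=\frac{(-1)^{q-j}j^q}{j!\,(q-j)!}.$$

These are Richardson's extrapolation coefficients. They satisfy $\sum_jc_jj^{-i}=\delta_{i0}$ for $0\le i<q$.

To prove (11), we first replace the lattice sum by an integral. For a smooth compactly supported function $f$ of one variable and any integer $p\ge1$, the Euler-Maclaurin formula gives

$$\Big|\beta^{-1}\sum_if(i/\beta)-\int f\Big|\le C_p\,\beta^{-p}\int|f^{(p)}| .$$

Apply this to the $N\bar d$ coordinates one at a time, with integrand $\beta^{N\bar d}Aw_j$. Each coordinate enters only two of the $\phi_n$. The $p$-th derivative of the integrand in that coordinate is therefore at most

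$$C_p\,\beta^{p/2}\,C^N\beta^{N\bar d/2}e^{-\beta H/2},$$

where $C$ is independent of $p$. By (9), the last factor is bounded by a product of one-dimensional Gaussians. Each of these contributes $O(\beta^{-1/2})$, whether it is summed or integrated. The total error is thus at most $C_pN\beta^{-p/2}C^N$. Since $N=O(L)$ and $\omega_k\ge C^{-N}$, this is $O(\epsilon^K\omega_k)$ when $p$ is large.

In the integral we change variables to $[\phi]$. We obtain the mean of

$$f_k([\phi])=A\,|J|^{-1}e^{(1-t)\sum_n\hat\lambda(X_n)},$$

multiplied by the cutoffs, over independent Gaussian coordinates of variance $1/(2j\beta)$. By (10),

$$f_k(0)=\omega_k\big[A([X^k])+O(\theta^N)\big].$$

Derivatives of $\log|J|$ are traces of bounded operators in dimension $N\bar d$, so they are $O(N)$. The derivatives of $\sum_n\hat\lambda(X_n)$ are also $O(N)$. Because $N\rho\to0$, the $i$-th derivative of $f_k$ is $O(N^i\omega_k)$ throughout the valley, in the maximum norm.

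Now expand $f_k$ through degree $2q-1$. The remainder is $O((N\rho)^{2q}\omega_k)$. Removing the cutoffs from the polynomial part costs $O(e^{-cL^2}\omega_k)$, since $\beta\rho^2=L^2$. Odd terms have mean zero, and the term of degree $2i$ has mean proportional to $j^{-i}$. The coefficients $c_j$ therefore cancel every term except $f_k(0)$. Choosing $q$ so that $(N\rho)^{2q}\le\epsilon^K$, and then choosing $p$, proves the first part of (11). Expansion to order zero proves the second.

### The formula for $F$

Define $Z_j$ as the sum of $b(\ell y_0)\,w_j([X])$ over lattice arrays with $|\ell y_0-a|\le L\ell$. Let $\langle\ \rangle_j$ be the corresponding average. To an array in valley $k$ we attach the numbers

$$R_k=\frac{b(\Gamma_0^k)\,e^{-tN\lambda_k}}{b(\tilde\Gamma_0^k)\,\omega_k},\qquad g=R_k-1,\qquad g'=R_k\,\lambda(\Gamma_m^k)-\tilde\lambda(\tilde\Gamma_m^k).$$

Only valleys with $|\tilde\Gamma_0^k-a|\le(L+1)\ell$ occur in the average. For these, (7) gives

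$$|g|+|g'|\le CL\ell^s. \tag{12}$$

The basic formula is

$$
\begin{aligned}
I_N(1)&=\sum_jc_jZ_j\big[1+\langle g\rangle_j\big]+O(\epsilon I_N(1)),\\
I_N(\lambda)&=\sum_jc_jZ_j\big[\langle\hat\lambda(X_m)\rangle_j+\langle g'\rangle_j\big]+O(\epsilon I_N(1)).
\end{aligned}\tag{13}
$$

To derive it, apply (11) with $A=b$ and with $A=b\,\hat\lambda(X_m)$ to each valley with $|\tilde\Gamma_0^k-a|\le(L+1)\ell$. Since $g$ and $g'$ are constant in a valley, the terms of (2) are reproduced with error $O(\epsilon^K\omega_k)$. The arrays excluded from $Z_j$, and the orbits in the remaining valleys, have $b\le e^{-L^2}$ and so contribute less than this. Finally, (3), (7) and the choice of $K$ give $\epsilon^K\sum_k\omega_k=O(\epsilon I_N(1))$.

In each valley that occurs, $b$ varies by a factor $e^{O(L\rho)}$. The second part of (11), together with (12), therefore gives

$$Z_j\le CI_N(1). \tag{14}$$

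Thus the signs of the $c_j$ amplify errors by at most a constant.

## Computational method:

We first locate the repeller by subdivision, as in [19]. Suppose that we have cubes of side $2^{-i}$ covering $\Lambda$. Draw an arrow from one cube to another when $F$ maps the centre of the first to within $C2^{-i}$ of the centre of the second. Here $C$ is large enough to include every true transition. Repeatedly delete cubes that have no incoming arrow or no outgoing arrow.

The remaining cubes still cover $\Lambda$. Their centres lie on two-sided pseudo-orbits, so by (H1) they are within $C2^{-i}$ of $\Lambda$. There are thus $O(2^{iD})$ of them. We subdivide these cubes and continue until $2^{-i}\le\ell$. The cost is $O(\ell^{-D})$, up to logarithmic factors for table look-ups. Any remaining centre can serve as $a$.

Arrays of nonzero weight use only sites with $\ell y$ within $C\ell$ of these cubes. There are $O(\ell^{-D}\beta^{\bar d})$ such sites. The weight (8) is a product of nonnegative nearest-neighbour factors. These form a transfer matrix with at most $\beta^{\bar d}$ nonzero entries in each row.

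Because of the pinning, $X_0$ takes only $O(L^d\beta^{\bar d})$ values. For each value, we multiply the indicator vector of $X_0$ by the transfer matrix $N$ times and store the results. This gives $Z_j$. A second pass, with $\hat\lambda$ inserted at site $m$, gives $\langle\hat\lambda(X_m)\rangle_j$. The total cost is

$$O\big(L^C\ell^{-D}\beta^{3\bar d}\big). \tag{15}$$

The stored vectors also give exact, independent samples from the ensemble. We draw $X_0$ from its marginal distribution. We then draw each following site with probability proportional to the matrix entry times the stored weight of all completions of the cycle. One sample costs $O(L^C\beta^{\bar d})$, and no equilibration is involved.

The positions $\ell y_n$ of a sample form a pseudo-orbit of both $F$ and $G$, with errors that tend to zero. By (H2), Newton's iteration converges from it, at least geometrically, to $[\Gamma^k]$ and to $[\tilde\Gamma^k]$ respectively. Iterating the recursion for $W$ around each cycle then gives the expansion rates. Hence $g$ and $g'$ are found to accuracy $\epsilon$ at cost $O(L^C)$.

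We estimate the averages of $g$ and $g'$ in (13) from $n_{\rm s}$ samples each, for the periods $N$ and $N+1$. The number of these averages is bounded. By (12) and Chebyshev's inequality, with probability at least $3/4$ all their errors are $O(\epsilon+L\ell^sn_{\rm s}^{-1/2})$. By (4), (13) and (14), the errors in $P$ and $h(t)$ are of the same order. We choose

$$\ell=(\epsilon/L)^{1/(s+D/2)},\qquad n_{\rm s}=\lceil\ell^{-D}\rceil,\qquad \sigma=\tau/(4\bar d).$$

The error is then $O(\epsilon)$. The total cost has the order (15), which is $O(\epsilon^{-D/(s+D/2)-\tau})$.

For the deterministic method we omit $g$ and $g'$. By (12) the error is $O(\epsilon+L\ell^s)$, so we take $\ell=(\epsilon/L)^{1/s}$. The cost is then $O(\epsilon^{-D/s-\tau})$. Dividing $\epsilon$ by a constant in both methods completes the proof of part (a).

## Example:

We now prove part (b) with a family of repellers whose entropy can be calculated exactly. They are horseshoes if $u<d$ and expanding repellers if $u=d$. In the latter case the second coordinate and the past symbols below are omitted.

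Write $\Gamma=(x,x')\in\mathbf R^u\times\mathbf R^{d-u}$. Choose $D'<D$ close to $D$ and a large integer $M$, and put

$$\kappa=M^{-d/(uD')},\qquad \kappa'=M^{-d/((d-u)D')}.$$

Since $D'<d$, we can place disjoint cubes $U_0,\dots,U_M$ in the interior of $[0,1]^u$, where $U_0$ has side $\kappa/2$ and the others have side $\kappa$. Likewise we place disjoint cubes $U_0',\dots,U_M'$ of side $\kappa'$ in the interior of $[0,1]^{d-u}$. Let $\Omega=\bigcup_iU_i\times[0,1]^{d-u}$. The map $F_0$ sends $U_i\times[0,1]^{d-u}$ onto $[0,1]^u\times U_i'$ by a homothety in each factor. Its repeller is coded by the full shift on $\{0,\dots,M\}$.

Covering by cylinders bounds the box dimension by $D'\log(M+1)/\log M$. We take $M$ so large that this is less than $D$. A $C^1$-small perturbation changes the expansion and contraction rates only slightly. For small $\eta$ and large $B$, the covering condition therefore holds for every map satisfying (1).

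For small $\ell$, choose $n,n'$ such that $\kappa^n$ and $\kappa'^{\,n'}$ are comparable to $\ell$, and put $\nu=n+n'$. Then

$$M^\nu\asymp\ell^{-D'},\qquad (M+1)^\nu\le C\ell^{-D}. \tag{16}$$

For a word $v\in\{1,\dots,M\}^\nu$, let $\Lambda_v$ be the set of points of $\Lambda(F_0)$ that show $v$ at times $-n',\dots,n-1$ and the symbol $0$ at time $n$. This set has diameter $O(\ell)$, and its distance from the rest of $\Lambda(F_0)$ is at least $c_0\ell$ for some $c_0>0$.

Let $\chi_v$ equal $1$ within distance $c_0\ell/4$ of $\Lambda_v$ and vanish beyond distance $c_0\ell/3$, with $i$-th derivatives $O(\ell^{-i})$. Let $x_v$ be the first coordinate of a point of $\Lambda_v$. For a set $S$ of words, define

$$F_S(\Gamma)=F_0(\Gamma)+\ell^s\sum_{v\in S}\chi_v(\Gamma)\,\big(\kappa^{-1}(x-x_v),\,0\big). \tag{17}$$

The perturbation is $O(\ell^r)$ in $C^0$, $O(\ell^s)$ in $C^1$ and $O(1)$ in $C^r$. Thus $F_S\in\mathcal F$ when $B$ is large and $\ell$ is small. The supports of the $\chi_v$ are disjoint, so one call reveals the membership in $S$ of at most one word.

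By (H1), a point of $\Lambda(F_S)$ is within $O(\ell^r)$ of the point of $\Lambda(F_0)$ with the same symbols. Near that point each $\chi_v$ is identically $0$ or $1$. Consequently $\lambda$ is exactly the sum of three terms:

- the constant $u\log(1/\kappa)$;
- $u\log2$ if the present symbol is $0$;
- $\zeta=u\log(1+\ell^s)$ if the symbols are those of some $\Lambda_v$ with $v\in S$.

Put $z=2^{-u}$, $\vartheta=|S|/M^\nu$ and $E=\kappa^{-ut}e^{P(t)}$. We cut symbol sequences after each $0$. There are $M^j$ pieces with $j$ nonzero symbols. When $j\ge\nu$, a fraction $\vartheta$ of them carry the extra term $\zeta$. The pressure is therefore determined by

$$1=\sum_{j\ge0}z^tM^jE^{-j-1}\big[1+1_{j\ge\nu}\,\vartheta\,(e^{-t\zeta}-1)\big],$$

that is,

$$E=M+z^t\big[1-\vartheta\,(1-e^{-t\zeta})(M/E)^\nu\big]. \tag{18}$$

Thus $h(t)=\log E-t\,\partial_t\log E$ depends on $S$ only through $\vartheta$. Differentiating (18) gives

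$$Y\equiv-\partial_\vartheta\log E=\frac{z^t(1-e^{-t\zeta})(M/E)^\nu}{E-\nu\vartheta z^t(1-e^{-t\zeta})(M/E)^\nu}.$$

Since $\zeta$ is exponentially small in $\nu$, at $t=1$ we have $E=M+z+O(\zeta)$ and $\partial_tE=z\log z+O(\nu\zeta)$. It follows that, uniformly in $\vartheta\in[0,1]$,

$$\partial_t\log Y=\nu\,\frac{z\log(1/z)}{M+z}+O(1).$$

For large $\nu$ this exceeds $2$. Using $E<M+1$ and (16), we find

$$\partial_\vartheta h_{\rm ks}=Y\,(\partial_t\log Y-1)\ \ge\ c\,\zeta\Big(\frac M{M+1}\Big)^\nu\ \ge\ c\,\ell^{\,s+D-D'}. \tag{19}$$

Computing the entropy therefore amounts to estimating the size of $S$.

Suppose that an algorithm makes at most $M^\nu/2$ calls. If it is deterministic, two sets consistent with all the answers have values of $\vartheta$ that differ by at least $1/2$. By (19), its error for one of them is at least $c\,\ell^{s+D-D'}$.

If it is randomized, choose $S$ uniformly at random, and condition on the algorithm's random numbers and on the memberships revealed by its calls. At least $M^\nu/2$ memberships remain independent fair bits. Each value of their sum has probability $O(M^{-\nu/2})$. Hence $\vartheta$ lies in any prescribed interval of length $cM^{-\nu/2}$ with probability at most $1/2$. By (16) and (19), for some $S$ the error is at least $c\,\ell^{s+D-D'/2}$ with probability at least $1/2$.

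Choose $\ell$ so that the relevant error bound is just above $\epsilon$. The numbers of calls required are then at least

$$c\,\epsilon^{-D'/(s+D-D')}\quad\text{(deterministic)},\qquad c\,\epsilon^{-D'/(s+D-D'/2)}\quad\text{(randomized)}.$$

Taking $D'$ close enough to $D$ proves part (b).

## Discussion:

We close with three comments. First, Sasa and Hayashi noted that weights $e^{-tN\lambda_k}$ with $t\ne1$ bring the global Jacobian into their Hamiltonian and obstruct the computation. In (8) this Jacobian is replaced by the one-site term $(1-t)\hat\lambda$. The pressure and entropy at any $t$ are therefore obtained with the same cost exponents. The Markov partition appears only in the proof and is never constructed by the algorithm.

Second, the lower bound concerns the worst case in a class, and individual maps can be easier. The upper bound is asymptotic and is stated in the real-number model. Its constants depend on $d$, $\tau$ and the hyperbolicity data, and may be very large. We have not tested the method numerically. For a $C^\infty$ map, $r$ can be taken arbitrarily large, so the deterministic cost grows more slowly than any power of $1/\epsilon$.

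Finally, uniform hyperbolicity is essential to (3) and (11). The present argument does not address the question, raised in [3], of what happens in the presence of non-hyperbolic orbits.

In conclusion, the double limit of Sasa and Hayashi can be replaced by formulae (4) and (13), which need a period of order $\log(1/\epsilon)$ and a bounded number of temperatures. Evaluating them as described above gives the KS entropy of a hyperbolic repeller with the best possible cost exponents, $D/(r-1+D/2)$ with randomness and $D/(r-1)$ without it.

## References

[1] R. Bowen and D. Ruelle, *Invent. Math.* **29** (1975) 181.

[2] H. Kantz and P. Grassberger, *Physica D* **17** (1985) 75.

[3] S. Sasa and K. Hayashi, *Europhys. Lett.* **74** (2006) 156.

[4] G. Froyland, *Nonlinearity* **12** (1999) 79.

[5] S. Galatolo and I. Nisoli, *SIAM J. Appl. Dyn. Syst.* **13** (2014) 958.

[6] M. Pollicott and O. Jenkinson, *Commun. Math. Phys.* **211** (2000) 687.

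[7] C. Wormell, *Numer. Math.* **142** (2019) 421; arXiv:1705.04431.

[8] H. Crimmins and G. Froyland, *Nonlinearity* **33** (2020) 6244; arXiv:1906.04905.

[9] P. Cvitanović, C. P. Dettmann, R. Mainieri and G. Vattay, *J. Stat. Phys.* **93** (1998) 981.

[10] N. S. Bakhvalov, *Vestnik Moskov. Univ. Ser. Mat. Mekh. Astron. Fiz. Khim.* **4** (1959) 3.

[11] S. Heinrich and P. Mathé, *Math. Comp.* **60** (1993) 257.

[12] S. Dereich and T. Müller-Gronbach, *Found. Comput. Math.* **15** (2015) 1465.

[13] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470 (Springer, 1975).

[14] D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978).

[15] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[16] S. Yu. Pilyugin, *Shadowing in Dynamical Systems*, Lecture Notes in Math. 1706 (Springer, 1999).

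[17] T. A. O'Hare, arXiv:2310.20027 and arXiv:2409.05857.

[18] S. Gouëzel and C. Liverani, *J. Differential Geom.* **79** (2008) 433.

[19] M. Dellnitz and A. Hohmann, *Numer. Math.* **75** (1997) 293.
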